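# Long-range random transverse-field Ising model beyond the maximum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random transverse-field Ising ferromagnet in $d$ dimensions with couplings decaying as $r^{-\alpha}$, $\alpha>d$. For the quantum Hamiltonian itself, and at any disorder strength, we prove that the critical dynamical exponent obeys $z_c\le\alpha$. We then derive the asymptotic strong-disorder renormalization flow with all couplings between two clusters summed, and prove that this flow has $z_c=\alpha$. Its scaling solution shows that the summation is a marginal perturbation of the maximum rule. The critical cluster moment grows as $(\ln L)^\chi$ and the correlation length as $\exp({\rm const}/|\delta|^{1/\chi})$, with $\chi=2-0.1506\,d/\alpha+O(d^2/\alpha^2)$. These singularities, so far regarded as universal, thus vary with $\alpha$.

**Introduction.** – Slowly decaying interactions can change the universality class of a phase transition [1]. So can quenched disorder, which drives short-range quantum Ising magnets to an infinite-disorder fixed point [2]. Both ingredients are present in the model

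$$
{\cal H}=-\lambda\sum_{i<j}\frac{b_{ij}}{r_{ij}^{\alpha}}\sigma_i^x\sigma_j^x-\sum_i h_i\sigma_i^z \tag{1}
$$

on $\mathbb Z^d$, with $\alpha>d$. The fields $h_i>0$ and the amplitudes $b_{ij}\ge0$ are independent families of i.i.d. variables, and $b$ has a finite, non-zero mean. We denote by $m$ the average spontaneous magnetization and set $\lambda_c=\sup\{\lambda:m=0\}$.

Juhász, Kovács and Iglói [3] studied the chain by the strong-disorder renormalization group (SDRG), keeping only the largest coupling between two clusters (the maximum rule). From a solvable "primary model" they obtained $z_c=\alpha$, a cluster moment $\mu\sim\ln^2L$ and an exponentially diverging correlation length. They argued that summing the couplings merely rescales the variables, so that only $z_c$ depends on $\alpha$.

Higher dimensions were treated numerically in [4], where a heuristic rare-region argument for $z\le\alpha$ was also given. Juhász [5] later found the Kosterlitz–Thouless law $\ln(1/m)\sim\delta^{-1/2}$ in the one-dimensional scheme, $\delta$ being the distance from criticality. Simulations of the related contact process are compatible with this law [6]. To our knowledge, no bound on $z_c$ has been proved for (1), and the flow with summed couplings has not been solved.

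In this Letter we first prove $z_c\le\alpha$ without any renormalization assumption. Next, we derive the flow equation for summed couplings in any dimension and prove that it has $z_c=\alpha$. Finally, assuming that the critical trajectory is self-similar, we calculate its exponents to first order in $d/\alpha$. The Letter ends with a discussion.

**Random-cluster representation.** – A ferromagnet with couplings $J_{ij}$ is represented on lines of imaginary time [7]. Line $i$ carries cuts at rate $h_i$, lines $i$ and $j$ are joined by bridges at rate $2J_{ij}$, and each cluster has weight 2. The $\sigma^x$ configuration is obtained by giving the clusters independent signs. Percolation implies $m>0$.

We use the following known results. The first four hold for classical ferromagnets and carry over by the Trotter limit.

- (R1) Connectivity increases with the couplings and decreases with the fields. The measure dominates the product of the free measures of disjoint space-time regions, supplemented by independent bridges of rate $J_{ij}$ between them [7].
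- (R2) For an increasing event in a region $S$, the wired probability exceeds the free one by at most the wired probability that $S$ is connected to the boundary [7].
- (R3) With $+$ boundary conditions, $\langle\sigma_x\rangle^+\le\sum_{y\in\partial}\langle\sigma_x\sigma_y\rangle^{\rm free}$. This is the Simon–Lieb inequality [8].
- (R4) For even sets $A,B$, one has $0\le\langle\sigma_A;\sigma_B\rangle\le\sum\langle\sigma_{A'}\sigma_{B'}\rangle\langle\sigma_{A\setminus A'}\sigma_{B\setminus B'}\rangle$, summed over odd subsets $A'\subset A$, $B'\subset B$ [9].
- (R5) On $\mathbb Z_+^2$, open vertical edges with probability $p$ and edges between columns $c$ and $c+1$ with probability $p^{\xi_c}$, the $\xi_c$ being i.i.d. geometric. For $p$ close to 1, percolation occurs for almost every $\xi$ (Theorem 1.1 of [10]).

The link between the gap and connectivity is provided by the following lemma.

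*Lemma.* Consider a ferromagnet of $n$ spins with gap $\Delta=1/T$, and let $t_0=\lceil\ln(100n^2)\rceil T$. In the free measure on the time interval $[-t_0,T+t_0]$, a cluster crosses $[0,T]$ with probability at least $1/8$.

*Proof.* We work in the $\sigma^x$ basis, where the ground state $\psi_0$ is positive and even. The vectors $\sigma_A\psi_0$ with $A$ even span the even sector. Hence, by (R4), every even excitation costs at least twice the lowest odd one, as noted by Spencer [9]. In particular, the first excited state $\psi_1$ is odd.

The off-diagonal elements of ${\cal H}$ are non-positive, so the even vector $|\psi_1|$ has excitation energy at most $\Delta$. Its overlap $o$ with $\psi_0$ therefore satisfies $2\Delta(1-o^2)\le\Delta$, that is, $o^2\ge1/2$. For the odd observable $\phi={\rm sign}\,\psi_1$ this gives

$$
\langle\phi(0)\phi(T)\rangle\ge o^2e^{-\Delta T}\ge 1/(2e).
$$

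If no cluster meets both time slices, flipping the clusters that meet the first slice reverses $\phi(0)$ and preserves $\phi(T)$. On the infinite time axis the crossing probability is thus at least $1/(2e)$.

Two-point functions at time separation $t$ are bounded by $e^{-\Delta t}$. By (R1)–(R3), passing to the free measure therefore costs at most $4n^2e^{-\Delta t_0}\le0.04$. ∎

**Bound on the dynamical exponent.** – Let $\Delta_L$ be the gap of a cube of side $L\ge2$ with open boundaries.

*Theorem 1.* There is a constant $C$, depending only on $d$, $\alpha$ and the distribution of $b$, such that for all $0<\lambda\le\lambda_c$ and $\epsilon>0$

$$
{\rm Prob}(\Delta_L<\epsilon)\le C(\ln L)^3L^d(\epsilon/\lambda)^{d/\alpha}. \tag{2}
$$

Thus $\Delta_L\ge L^{-\alpha}(\ln L)^{-4\alpha/d}$ with probability tending to one, also at $\lambda_c$. This means $z_c\le\alpha$, and an infinite-disorder fixed point is excluded at every disorder strength.

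*Proof.* We show that too many cubes with a small gap produce order. Choose $b_0>0$ with $\pi_0={\rm Prob}(b\ge b_0)>0$, and put

$$
n=L^d,\quad T=1/\epsilon,\quad k=\lceil C_1\ln L\rceil,\quad M=4\lceil\ln(100n^2)\rceil+2,\quad N=48kM,
$$

where $C_1$ is a large constant. Call cubes of side $L$ blocks, and consider a row of cubic cells, each made of $\ell^d$ blocks. Set $J=\lambda b_0(2\sqrt d\,\ell L)^{-\alpha}$. We claim that $m>0$ whenever

$$
\ell^d\,{\rm Prob}(\Delta_L<\epsilon)\ge4N\quad\text{and}\quad JT\ge3k. \tag{3}
$$

*Choice of cells.* Examine the cells in order. By Chebyshev's inequality, a cell contains at least $N$ blocks of gap below $\epsilon$ with probability at least $3/4$. Keep $N$ of them, and accept the cell if it also has the following property.

(E) Let $U,V$ be any two sets of $k$ sites, with all $2k$ sites in different kept blocks. Suppose $V$ lies in the new cell, and $U$ lies in the new cell or in the last accepted one. Then $b_{ij}\ge b_0$ for some $i\in U$, $j\in V$.

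These amplitudes have not been examined before. Hence (E) fails with probability at most $(2Nn)^{2k}(1-\pi_0)^{k^2}$, which is below $1/4$ for large $C_1$. The spacings of accepted cells can therefore be bounded by i.i.d. geometric variables $\xi_c$ of mean 2.

*Vertices.* Raise the fields in each kept block until its gap equals $\epsilon$. By (R1), this can only reduce connectivity. Divide the kept blocks of each cell into $M$ classes of $48k$ blocks.

To accepted cell $c$ and integer $t\ge0$ assign the blocks of class $t \bmod M$ during the window $[tT/2,tT/2+T]$, extended by $t_0$ at both ends. These space-time regions do not overlap. By (R1) we may give them independent free measures and add independent bridges.

By the Lemma and Chebyshev's inequality, at least $3k$ of the $48k$ regions contain a crossing cluster, except with probability at most $1/k$. Select $3k$ such clusters. At every instant of the window each occupies some site. By (E), any two disjoint groups of at least $k$ clusters are then bridged at rate at least $J$.

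Except with probability $8^ke^{-JT}$, no division into two such groups remains unbridged. In that case at least $k$ of the clusters are mutually connected. Otherwise we could collect components until their total size first reached $k$, leaving more than $k$ outside.

Call the vertex $(c,t)$ open when such a connected group exists. The vertices are independent, and each is closed with probability at most $\varepsilon=1/k+8^ke^{-3k}$.

*Edges.* The windows of $(c,t)$ and $(c,t+1)$ overlap for a time $T/2$. By (E), the groups of two such open vertices are joined with probability at least $1-e^{-JT/2}$. For $(c,t)$ and $(c+1,t)$ the probability is at least $1-\exp(-JT\xi_c^{-\alpha})$. Different edges use different bridges. For any fixed $q<1$, these bounds exceed $q$ and $q^{\xi_c}$, respectively, once $C_1$ is large.

To remove the site variables, give each vertex four independent half-edges, each closed with probability $\varepsilon^{1/4}$. Regard the vertex as closed only if all four are closed. Our process then dominates the model (R5) with $p=(1-\varepsilon^{1/4})^2q$. It percolates for large $C_1$, which proves the claim.

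Now let $\lambda<\lambda_c$, and take the largest integer $\ell$ with $JT\ge3k$. If $\ell\ge1$, the first condition in (3) must fail. This yields (2), because $N=O(\ln^2L)$ and $k^{d/\alpha}=O(\ln L)$. If there is no such $\ell$, the right-hand side of (2) exceeds one. Finally, $\Delta_L$ is continuous in $\lambda$, so Fatou's lemma extends (2) to $\lambda_c$. ∎

**SDRG with the sum rule.** – At the energy scale $\Omega=e^{-\Gamma}$, a cluster has a moment $\mu$ and a field $h=\Omega e^{-\beta}$. It is eliminated when $\beta$ reaches zero. Two well-separated clusters interact with the summed strength $\lambda\mu\mu'r^{-\alpha}$. We set $b=1$, since only its mean matters for large clusters.

Two clusters fuse when their coupling reaches $\Omega$. The moments then add, and by the rule $\tilde h=hh'/\Omega$ so do the variables $\beta$. Put

$$
s=d/\alpha .
$$

Fusion has occurred within a volume $v_d(\lambda\mu\mu')^se^{s\Gamma}$, where $v_d$ is the volume of the unit ball. The density $\rho(\Gamma,\beta,\mu)$ of dilute clusters therefore obeys

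$$
\partial_\Gamma\rho=\partial_\beta\rho+c_0e^{s\Gamma}\Big[Q(\rho)-2\mu^s\rho\sum_{\mu'}\int\mu'^s\rho\,d\beta'\Big],
$$

where $c_0=sv_d\lambda^s/2$ and

$$
Q(\rho)=\sum_{\mu'+\mu''=\mu}(\mu'\mu'')^s\int_0^\beta\rho(\beta',\mu')\rho(\beta-\beta',\mu'')\,d\beta'.
$$

In terms of $u=c_0e^{s(\Gamma+\beta)}\rho$, and without the loss term, this becomes

$$
\partial_\Gamma u=\partial_\beta u+Q(u). \tag{4}
$$

The omissions can be estimated on the critical trajectory found below. There $u$ extends over $\beta\sim\Gamma$, and $\mu^{2s}\sum_\mu u\sim\Gamma^{-2}$. The terms kept in (4) change $u$ at a relative rate $1/\Gamma$. By comparison:

- The loss term contains a factor $e^{-s\beta'}$ under the integral, so its relative rate is $\Gamma^{-2}$.
- A cluster eliminated at distance $r$ from a survivor generates couplings. These amount to a relative change of order $\lambda\mu^2r^{-\alpha}/\Omega$ in the survivor's moment. The integral over $r$ converges for $\alpha>d$ and again gives a rate $\Gamma^{-2}$.
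- The fusion rule is inaccurate only if $\beta=O(1)$, or if a third cluster fuses within a range $O(1)$ of $\Gamma$. Either case concerns a fraction $O(1/\Gamma)$ of the fusions in (4).

Equation (4) is thus the leading asymptotic flow, with relative corrections $O(1/\Gamma)$.

For fields with ${\rm Prob}(h<\epsilon)=\epsilon^\kappa$ and $\kappa>s$, the initial condition is

$$
u(0,\beta,\mu)=Ae^{-a\beta}\delta_{\mu,1},\qquad a=\kappa-s,\quad A\propto\lambda^s .
$$

For $a\ll1$ the flow is accurate from the outset. Otherwise $a$ and $A$ are effective parameters.

If the factor $(\mu'\mu'')^s$ is dropped, (4) becomes the coalescence equation of Derrida and Retaux [11,12]. Its exponential solutions reproduce the primary model near its fixed point. The new feature is that heavy clusters fuse faster. This could in principle sustain a power-law growth of $\mu$ with $L$ and a fixed point with $z<\alpha$. We now exclude that possibility.

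**Critical point of the flow.** – Let $N_p(\Gamma)=\sum_\mu\int e^{p\beta}u\,d\beta$. Call $p\ge0$ admissible if $N_p(\Gamma)$ is finite for all $\Gamma$. Let $A_c$ be the supremum of the amplitudes for which $p=0$ is admissible; beyond it the flow runs away to the ordered phase.

For $A\le A_c$, let $g(A)\le a$ be the supremum of the admissible $p$. The renormalized fields then have the limiting tail $h^{s+g}$, so that $d/z=s+g$.

*Theorem 2.* For $0\le s\le1$ and $a>0$, one has $0<A_c<\infty$ and $g(A)>0$ for $A<A_c$. Moreover, $g(A)\to g(A_c)=0$ as $A\uparrow A_c$. Hence $z\to z_c=\alpha$.

*Proof.* Iterating (4) expresses $u$ as a sum over fusion histories. These are ordered binary trees in which every subcluster keeps $\beta>0$. A leaf with initial value $\beta_0$ has weight $Ae^{-a\beta_0}$, and a fusion has weight $(\mu'\mu'')^s$.

We shall tilt the weights by $e^{p(\beta+\Gamma)}$. This replaces $a$ by $a-p$, and multiplies a fusion at scale $t$ by $e^{-pt}$.

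*Step 1: elementary bounds.* Equation (4) is invariant under $u\to c^2u(c\Gamma,c\beta)$, so $A_c\propto a^2$. Dropping the factors $e^{-pt}$ shows that $p<a$ is admissible if $A<A_c(1-p/a)^2$. Thus $g>0$ below $A_c$.

By induction on $\mu$, the function $e^{a\beta}u$ is non-decreasing in $\beta$. For admissible $p$ and $0\le t\le1$, define

$$
f(t)=\sum_\mu\int_{\beta>1-t}e^{p(\beta+t)}u(\Gamma+t)\,d\beta .
$$

It satisfies $f'\ge e^{-p}f^2$ and stays finite, so $f(0)\le e^p$. Together with the monotonicity, this gives

$$
N_p(\Gamma)\le e^a(1+e^a)\quad\text{for all }\Gamma. \tag{5}
$$

Hence $A_c<\infty$. By monotone convergence, admissibility of a given $p$ also passes to increasing limits of $A$.

It remains to prove that $A_c>0$, and that $g(A)>0$ implies $A<A_c$. Assume $g=g(A)>0$, and set $\eta=g/30$ and $p=g-\eta$. Below, constants do not depend on $\Gamma$.

*Step 2: seeds.* For some $\Gamma_0$, we have $N_{g+\eta}(\Gamma_0)=\infty$. There are therefore arbitrarily large $\Gamma$ for which the clusters with $\beta\ge3\Gamma$ at scale $\Gamma_0$ have untilted weight at least $e^{-3(g+2\eta)\Gamma}$. Fix such a $\Gamma$ and call these clusters seeds. Their tilted weight is at least $e^{-9\eta\Gamma}$.

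Write $[\,\cdot\,]$ for the tilted sum over histories at scale $\Gamma$, and define

$$
W=[1],\qquad W^*=[2^{\beta/(2\Gamma)}].
$$

Split the second sum at $\beta=4p\Gamma/\eta$, and use (5) with exponent $g-\eta/2$ for the upper part. For large $\Gamma$ this gives

$$
W^*\le C(W+1). \tag{6}
$$

The variable $\beta$ adds at fusions and otherwise decreases at unit rate. A history therefore contains at most $\beta/(2\Gamma)$ seeds. The same bound holds for the number of leaves with $\beta_0\ge3\Gamma$.

*Step 3: bound on $W$.* Let $v(t,\mu)$ be the tilted weight of clusters of moment $\mu$ at scale $t$. For $t_*\in[\Gamma_0,\Gamma_0+1]$ define

$$
Y_c(\mu)=\sum_{j\ge0}c^j\sum_{\mu_1,\dots,\mu_j}\int_{t_*<t_1<\dots<t_j<\Gamma}\prod_{i=1}^j e^{-pt_i}(\mu+\mu_1+\dots+\mu_{i-1})^s\mu_i^s\,v(t_i,\mu_i)\,dt_i .
$$

Follow the left branch of any history back to $t_*$ and drop its survival constraint. This gives $W\le\sum_\mu v(t_*,\mu)Y_1(\mu)$.

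A cluster that fuses with a seed at $t_*$ cannot be eliminated before $\Gamma$. Its later partners may join from either side, so it gains a factor of at least $Y_2(\mu)$. Assign each partner one of two colours, and omit the other colour from the running moment. This shows $Y_2\ge Y_1^2$.

By the Cauchy–Schwarz inequality and (5), $\sum_\mu v(t_*,\mu)Y_2(\mu)\ge W^2/C$. We multiply by the seed weight and integrate over $t_*$. Each history is then counted at most once per seed, so

$$
e^{-9\eta\Gamma}W^2\le CW^*.
$$

Combined with (6), this yields

$$
W^*\le Ce^{9\eta\Gamma}. \tag{7}
$$

*Step 4: bound on the moments.* For a history, let $\nu=\sum_i\mu_i^s$, summed over its subclusters at scale $\Gamma_0+1$. Since $s\le1$, this sum is no smaller at earlier scales, and $\mu^s\le\nu$.

Attach any number of seeds to the history at scales in $[\Gamma_0,\Gamma_0+1]$. All survival constraints are preserved, and no fusion weight decreases. Summing over the attachments multiplies the weight by at least $e^{q\nu}$, where $q=2e^{-p(\Gamma_0+1)}e^{-9\eta\Gamma}$. A resulting history arises in at most $2^{\beta/(2\Gamma)}$ ways, one for each subset of its seeds.

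Alternatively, raise $\beta_0$ by $3\Gamma$ on any subset of the leaves. Each raised leaf contributes a factor $\omega=e^{-3(a-p)\Gamma}$, and the same counting applies. The two operations give

$$
[e^{q\nu}]\le W^*,\qquad[(1+\omega)^\mu]\le W^*. \tag{8}
$$

*Step 5: stability.* Increase $A$ to $A\sqrt{1+\omega}$, which multiplies each history by $(1+\omega)^{\mu/2}$. For $t\ge\Gamma$, let $\Psi(t,x)$ be the new tilted sum of $\nu e^{x\nu}$. By (8) and Cauchy–Schwarz,

$$
D\equiv\Psi(\Gamma,q/4)\le4W^*/q .
$$

The variable $\nu$ adds at fusions, and $(\mu'\mu'')^s\le\nu'\nu''$. Therefore

$$
\partial_t\Psi\le2e^{-pt}\,\Psi\,\partial_x\Psi .
$$

Follow the curve $\dot x=-2De^{-pt}$ from $x(\Gamma)=q/4$. Along it $\Psi\le D$, by Gronwall's inequality; one first restricts to bounded $\mu$ and then removes the restriction.

The curve stays in $x\ge0$ if $32W^*/(pq^2)\le e^{p\Gamma}$. By (7) this holds for large $\Gamma$, because $27\eta<p$. Since $\nu\ge1$, the quantity $N_p(t)$ is then finite for all $t\ge\Gamma$. It is also finite for $t<\Gamma$, because $u(\Gamma,\beta)\ge e^{-a(\Gamma-t)}u(t,\beta)$.

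Thus $p$ remains admissible at a larger amplitude, and $A<A_c$. The same estimate, started at $\Gamma=0$ with $\nu=\mu$, $p=a/2$ and $x=1$, shows that small amplitudes lie below $A_c$. Hence $A_c>0$. ∎

**Fixed-point solution.** – We now make the usual scaling hypothesis that the critical trajectory becomes self-similar,

$$
u\simeq\Gamma^{-2-(1+2s)\chi}F(\beta/\Gamma,\mu/\Gamma^\chi). \tag{9}
$$

The prefactor is dictated by (4). We assume that the moments $M_{jk}=\int x^jw^kF(x,w)\,dx\,dw$ are finite and, like $\chi$, smooth in $s$. Multiplying (4) by $\beta$, $\beta^3$ and $\beta\mu$ and integrating gives three exact relations:

$$
\begin{aligned}
-2s\chi M_{10}&=-M_{00}+2M_{0s}M_{1s},\\
(2-2s\chi)M_{30}&=-3M_{20}+2M_{0s}M_{3s}+6M_{1s}M_{2s},\\
(1-2s)\chi M_{11}&=-M_{01}+2M_{0s}M_{1,1+s}+2M_{1s}M_{0,1+s}.
\end{aligned}\tag{10}
$$

At $s=0$ they yield in turn $M_{10}=1/2$, $M_{00}=1$ and $\chi=2$, the value of the primary model.

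In this limit, (9) can be verified and $F$ is explicit (see also [12]). The transform $\sum_\mu e^{-k\mu}u$ solves (4) with $A$ replaced by $Ae^{-k}$. It has the form $Be^{-G\beta}$, with $G'=-B$ and $B'=-GB$. Thus $G^2/2-B$ is conserved and $A_c=a^2/2$. Integrating, and choosing the unit of $w$ so that $y^2w=k\mu$ with $y=a\Gamma\sqrt k/2$, we obtain

$$
\int e^{-y^2w}F(x,w)\,dw=\frac{2y^2}{\sinh^2y}\,e^{-2xy\coth y}. \tag{11}
$$

This gives $M_{20}=M_{11}=1/2$, $M_{30}=3/4$ and $M_{01}=2/3$.

To first order, $M_{j,k+s}=M_{jk}(1+s\ell_{jk})$, where $\ell_{jk}$ is the mean of $\ln w$ with weight $x^jw^kF$ at $s=0$. The first two relations in (10) give

$$
M_{10}=\tfrac12-\tfrac s2(2+\ell_{00}+\ell_{10}),\qquad M_{00}=1-s(\ell_{20}+\ell_{30}).
$$

The corrections to $M_{20}$, $M_{30}$, $M_{01}$ and $M_{11}$ drop out at this order, since their ratios multiply $2M_{10}-1=O(s)$. The third relation then gives

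$$
\chi'(0)=\tfrac43+\tfrac43(\ell_{01}-\ell_{00})+2(\ell_{00}+\ell_{11}-\ell_{20}-\ell_{30}). \tag{12}
$$

Let $\Phi_{jk}(y)$ be the mean of $e^{-y^2w}$ with the weight that defines $\ell_{jk}$. From (11),

$$
\Phi_{00}=\frac{2y}{\sinh2y},\qquad\Phi_{11}=\Phi_{20}=\frac{\sinh y}{y\cosh^3y},\qquad\Phi_{30}=\frac{\sinh^2y}{y^2\cosh^4y}.
$$

In particular, $\ell_{11}=\ell_{20}$. The other logarithmic means follow from the Mellin transform

$$
G_{jk}(t)=t\int_0^\infty y^{t-1}\Phi_{jk}\,dy=(t/2)!\,\langle w^{-t/2}\rangle_{jk},
$$

through $\ell_{jk}=-\gamma-2G_{jk}'(0)$, where $\gamma$ is Euler's constant. Expanding in powers of $e^{-2y}$ and continuing analytically in $t$, we find

$$
\begin{aligned}
G_{00}(t)&=2^{-t}(2-2^{-t})\,t\,t!\,\zeta(1+t),\qquad G_{01}(t)=\tfrac34\,t\,G_{00}(t-2),\\
G_{30}(t)&=\frac{16}{3}\,\frac{2^{-t}\,t!}{(t-1)(t-2)}\big[\tilde\zeta(t-3)+2\tilde\zeta(t-5)\big],
\end{aligned}
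$$

with $\tilde\zeta(t)=(1-2^{1-t})\zeta(t)$. Hence $\ell_{00}=-\gamma$, and

$$
\begin{aligned}
\ell_{01}-\ell_{00}&=2\gamma-1+6\ln2+24\zeta'(-1)\approx0.34321,\\
\ell_{30}-\ell_{00}&=2\gamma-3+\tfrac{3778}{945}\ln2+80\zeta'(-3)+672\zeta'(-5)\approx0.97079 .
\end{aligned}
$$

Substitution into (12) yields

$$
\chi'(0)=6-\tfrac43\gamma+\tfrac4{945}\ln2+32\zeta'(-1)-160\zeta'(-3)-1344\zeta'(-5),
$$

that is,

$$
\boxed{\chi=2-0.1506\,\frac d\alpha+O\!\left(\frac{d^2}{\alpha^2}\right).} \tag{13}
$$

The term $4/3$ in (12) comes from the growth of the typical moment. The remaining terms come from its fluctuations, which produce the random factors of order one considered harmless in [3]. Both contributions are marginal, and they do not cancel.

**Critical singularities.** – By (9), the cluster density at criticality scales as $e^{-s\Gamma}\Gamma^{-2-2s\chi}$. Equating it to $L^{-d}$ gives the moment and the gap of the last cluster:

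$$
\mu(L)\sim(\ln L)^\chi,\qquad\Delta_L\sim L^{-\alpha}(\ln L)^{2\alpha/d+2\chi}. \tag{14}
$$

The ratio of fusions to eliminations remains of order $\ln^{-2}L$, as found in [3].

Away from criticality, put $A=A_ce^\delta$. A history with $\mu$ leaves is proportional to $A^\mu$, so the solution is exactly $e^{\delta\mu}$ times the critical one. It leaves the critical trajectory when $|\delta|\mu\sim1$, that is, at $\Gamma_\xi\sim|\delta|^{-1/\chi}$.

For $\delta<0$, the tail exponent freezes at $g\sim1/\Gamma_\xi$. For $\delta>0$, the clusters surviving at $\Gamma_\xi$ order, and $\ln(1/m)\simeq s\Gamma_\xi$. Therefore

$$
\ln\xi\sim|\delta|^{-1/\chi},\qquad\alpha-z\sim(-\delta)^{1/\chi},\qquad\ln(1/m)\sim\delta^{-1/\chi}, \tag{15}
$$

with $1/\chi=1/2+0.0377\,d/\alpha+O(d^2/\alpha^2)$. The exponent $1/2$ of [5] is recovered in the limit $\alpha\to\infty$.

**Discussion.** – Our results have three levels of rigour. Theorem 1 concerns the quantum Hamiltonian and holds in every dimension and for arbitrarily weak disorder. Theorem 2 is rigorous for the flow (4), which is itself derived within the SDRG by the estimates given above. Equations (13)–(15) rest in addition on the scaling hypothesis (9).

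We have not proved the lower bound $z_c\ge\alpha$ for the Hamiltonian. It need not hold for all distributions, since weak disorder is expected to be irrelevant for $\alpha<3d/2$ [6].

The strong-disorder transition is described by a family of fixed points labelled by $d/\alpha$. They share the value $z_c=\alpha$, but their logarithmic exponents and essential singularities vary continuously. The variation is small: for the chain with $\alpha=2$, the first-order formula gives $\chi\approx1.92$ and $1/\chi\approx0.52$. This is consistent with the success of the values $2$ and $1/2$ in fits to numerical data [3,6].

The long-range contact process has the same decimation rules up to a constant factor, so we expect (13) and (15) to apply to it as well. Determining $\chi$ for $\alpha$ close to $d$ requires the full self-similar solution of (4) and remains open.
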